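# The Callias index theorem for spectral triples from one Gårding inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulz-Baldes and Stoiber proved that the index of a Callias-type operator $\kappa D+iH$ over a semifinite spectral triple equals the pairing of $D$ with the exponential class of $H$. We deduce this from a one-line factorization and one quadratic-form inequality. The only index theory used is the basic theory of the Breuer index of bounded operators. The proof gives a range of $\kappa$ four times as large as the original one, and this range is optimal. The same inequality proves the even and unbounded versions.

## 1. Introduction

### The theorem

Let $\mathcal N$ be a von Neumann algebra on a Hilbert space $\mathcal H$, with a faithful normal semifinite trace $\tau$. Let $\mathcal K$ be the norm closure of its trace-class ideal. We call the elements of $\mathcal K$ *compact*, and write $x\equiv y$ if $x-y\in\mathcal K$.

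A *semifinite spectral triple* consists of a self-adjoint operator $D$ affiliated with $\mathcal N$ and a $*$-algebra $\mathscr A\subset\mathcal N$ such that, for every $a\in\mathscr A$:

- $a$ preserves $\operatorname{Dom}D$, and $[D,a]$ extends to an element of $\mathcal N$;
- $a(1+D^2)^{-1/2}$ is compact.

Let $\mathcal A$ be the norm closure of $\mathscr A$, and put

$$\mathcal M=\{x\in\mathcal N: x\mathcal A\subset\mathcal A,\ \mathcal Ax\subset\mathcal A\},\qquad P=1_{(0,\infty)}(D),\qquad F=2P-1 .$$

The index pairing of a unitary $U\in1+\mathcal A$ with $D$ is

$$\langle[U],[D]\rangle=\operatorname{ind}(PUP+1-P),$$

where $\operatorname{ind}$ is the index defined by $\tau$ (see Section 2).

A *Callias potential with gap $g>0$* is an element $H=H^*\in\mathcal M$ that preserves $\operatorname{Dom}D$, has bounded commutator $[D,H]$, and satisfies $H^2\ge g^2$ in $\mathcal M/\mathcal A$. A *switch function* is a continuous odd function $G:\mathbb R\to\mathbb R$ with $G=1$ on $[g,\infty)$.

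**Theorem A.** *Let $H$ be a Callias potential with gap $g$, let $G$ be a switch function, and let $\kappa>0$ satisfy*

$$\kappa\,\|[D,H]\|<2g^2 .$$

*Then $\kappa D+iH$ is Fredholm and*

$$\operatorname{ind}(\kappa D+iH)=\big\langle[e^{i\pi(G(H)+1)}],[D]\big\rangle. \tag{1}$$

The main theorem of Schulz-Baldes and Stoiber [SS, §3] is (1) for $\kappa\|[D,H]\|<g^2/2$, where $g^2=\min\sigma(H^2+\mathcal A)$. Their switch functions are among ours, so Theorem A contains their theorem.

### Previous proofs

The subject begins with Callias [C]. On manifolds, the index of a Callias-type operator has been identified with an index pairing by KK-theoretic methods. See Bunke [Bu], Kucerovsky's short proof [Ku2], Kaad and Lesch [KL2], and van den Dungen [D1, D2]. As outlined in [SS, §7], the Kasparov product also handles the abstract setting for separable $\mathcal A$ and unbounded potentials with resolvent in $\mathcal A$.

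The only proof I know in full generality is that of [SS], which avoids KK-theory. It doubles $D$ to make it invertible and writes the index as the semifinite spectral flow of a path of unbounded operators. It then deforms that path through two-parameter families, controlled by the Helffer–Sjöstrand calculus. Finally it converts the spectral flow back to an index, using further homotopies and bounded approximations of $D$.

For the related spectral localizer formula on unital triples, van den Dungen [D3] recently removed the intermediate homotopies, at the cost of using Kasparov theory. His range is $\kappa\|[D,H]\|<g^2$, which is what squaring the operator gives.

### What is new

We compare $T=\kappa D+iH$ directly with

$$S=bFb+iH,$$

where $b\in\mathscr A$ is a suitable cutoff. A one-line factorization shows that $\operatorname{ind}S$ is the right side of (1). A Gårding inequality shows that $S^*T$ is injective after a compact perturbation, so $\operatorname{ind}T\le\operatorname{ind}S$. Replacing $H$ by $-H$ gives the reverse inequality.

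The whole argument is in Section 3. It uses no spectral flow, Kasparov product, doubling, smooth functional calculus or homotopy of unbounded operators, and no result of [SS]. Section 4 shows that the constant $2$ in Theorem A is optimal. Sections 5 and 6 prove the unbounded and even index formulas of [SS], also on larger ranges of $\kappa$.

Several ingredients have a history. That positivity modulo compacts determines an index class is the idea behind the criteria of Connes and Skandalis [CS] and Kucerovsky [Ku1]. Lemma 2 is an elementary form of this idea, close to the "T-coercivity" of [BCZ]. The operator $X_G$ below has the familiar form of a bounded Kasparov product, and a square root of $e^{i\pi(G(H)+1)}$ also appears in [SS]. The contribution here is the direct comparison of $T$ with $S$, which replaces the machinery of the earlier proofs.

## 2. Background

Inner products are linear in the second variable, and $x_+=\max(x,0)$.

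A closed, densely defined operator $T$ affiliated with $\mathcal N$ is *Fredholm* if $1_{[0,\delta]}(|T|)$ and $1_{[0,\delta]}(|T^*|)$ are compact for some $\delta>0$. Compact projections have finite trace, and one sets

$$\operatorname{ind}T=\tau(\ker T)-\tau(\ker T^*).$$

We use the following standard facts [Br; PR, Appendix B]. For $\mathcal N=B(\mathcal H)$ they are the textbook properties of the Fredholm index.

> An element of $\mathcal N$ is Fredholm if and only if it is invertible modulo $\mathcal K$. On such elements the index is additive under products, locally constant in norm, and unchanged by compact perturbations.

Unbounded operators reduce to bounded ones as follows.

> **(R)** If $R\in\mathcal N$ maps $\mathcal H$ bijectively onto $\operatorname{Dom}T$, then $T$ is Fredholm if and only if $TR\in\mathcal N$ is, and their indices agree.

For $R_T=(1+T^*T)^{-1/2}$ this is immediate from the polar decomposition. Any other $R$ is $R_T$ times an invertible element of $\mathcal N$, by the closed graph theorem.

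The next lemma is the standard fact that makes the index pairing well defined [BJ]. We include the usual proof.

**Lemma 1.** *Let $a\in\mathcal A$.*

*(a) If $\varphi$ is a bounded Borel function vanishing at infinity, then $a\varphi(D)$ and $\varphi(D)a$ are compact.*

*(b) $[F,a]$ is compact.*

*Proof.* If $a\in\mathscr A$ and $\varphi$ has bounded support, then $a\varphi(D)$ is $a(1+D^2)^{-1/2}$ times an element of $\mathcal N$. Norm limits and adjoints give (a).

For (b), put $r_\pm(t)=(D\pm i\sqrt{1+t^2})^{-1}$. Then

$$F':=D(1+D^2)^{-1/2}=\frac1\pi\int_0^\infty\big(r_+(t)+r_-(t)\big)\,dt$$

in the strong topology. For $a,a'\in\mathscr A$, the operator $[r_\pm,a]a'=-r_\pm[D,a]r_\pm a'$ is compact and has norm $O((1+t^2)^{-1})$. So $[F',a]a'$ is compact. Taking adjoints, so is $a[F',a']$, and hence so is $[F',aa']$. These products span a dense subspace of $\mathcal A$, and (a) lets us replace $F'$ by $F$. ∎

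## 3. Proof of Theorem A

### A comparison lemma

**Lemma 2.** *Let $S,T$ be closed, densely defined and affiliated with $\mathcal N$, with $S$ Fredholm. Suppose that $\operatorname{Dom}T\subset\operatorname{Dom}S$ and that, for some $\eta>0$ and $K=K^*\in\mathcal K$,*

$$\operatorname{Re}\langle S\psi,T\psi\rangle+\langle\psi,K\psi\rangle\ \ge\ \eta\big(\|\psi\|^2+\|S\psi\|^2\big)\qquad(\psi\in\operatorname{Dom}T). \tag{2}$$

*Suppose the same holds for the pair $S^*,T^*$. Then $T$ is Fredholm and $\operatorname{ind}T=\operatorname{ind}S$.*

*Proof.* Let $E=1_{[0,\eta]}(|T|)$. For $\psi\in E\mathcal H$,

$$|\langle S\psi,T\psi\rangle|\le\eta\|S\psi\|\|\psi\|\le\eta\|S\psi\|^2+\tfrac\eta4\|\psi\|^2 .$$

So (2) gives $EKE\ge\frac34\eta E$, and $E$ is compact. The same applies to $T^*$. Thus $T$ is Fredholm.

By (R), the bounded operator

$$Y=(SR_S)^*(TR_T)+R_SKR_T$$

is Fredholm of index $\operatorname{ind}T-\operatorname{ind}S$. Suppose $Y\xi=0$. Put $\psi=R_T\xi$, and write $\psi=R_S\zeta$. Then

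$$0=\langle\zeta,Y\xi\rangle=\langle S\psi,T\psi\rangle+\langle\psi,K\psi\rangle .$$

By (2), $\psi=0$, so $\xi=0$. Hence $Y$ is injective and $\operatorname{ind}T\le\operatorname{ind}S$. The same argument gives $\operatorname{ind}T^*\le\operatorname{ind}S^*$, which is the reverse inequality. ∎

### What we use about $H$

Put

$$\rho=\max(|H|,g),\qquad c=\sqrt{(g^2-H^2)_+}\,,$$

so that $\rho^2=H^2+c^2$ and $0\le c\le g\le\rho$. We need three properties.

- **(H1)** $f(H)\in\mathcal A$ for every continuous $f$ vanishing outside $(-g,g)$. In particular, $c\in\mathcal A$.
- **(H2)** The operators $\kappa D\pm iH$ on $\mathcal D=\operatorname{Dom}D\cap\operatorname{Dom}H$ are densely defined and are each other's adjoints.
- **(H3)** For some $\theta\in[0,1)$, we have $\kappa\,|\operatorname{Re}\langle iH\psi,D\psi\rangle|\le\theta\|\rho\psi\|^2$ for all $\psi\in\mathcal D$.

In Theorem A, (H1) holds because $f$ vanishes on the spectrum of $H$ in $\mathcal M/\mathcal A$, and (H2) holds because $H$ is bounded. The identity $2\operatorname{Re}\langle iH\psi,D\psi\rangle=\langle\psi,i[D,H]\psi\rangle$ gives (H3) with $\theta=\kappa\|[D,H]\|/(2g^2)$.

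We now prove (1) for any self-adjoint $H$ affiliated with $\mathcal N$ that satisfies (H1)–(H3). Boundedness of $H$ is not used again.

### Step 1. The factorization

Let $w=e^{i\pi G(H)/2}$ and $U=e^{i\pi(G(H)+1)}=-w^2$. Then

$$X_G:=F\cos\big(\tfrac\pi2G(H)\big)+i\sin\big(\tfrac\pi2G(H)\big)=Pw-(1-P)w^*=-(PU+1-P)\,w^* .$$

By (H1), $U\in1+\mathcal A$, so $[P,U]$ is compact. Thus $X_G$ is unitary modulo $\mathcal K$, and $\operatorname{ind}X_G=\langle[U],[D]\rangle$.

Switch functions form a convex set, and $X_G$ is norm continuous along segments in it. So this index does not depend on $G$. For the switch function $G_0(x)=\frac2\pi\arcsin\big(x/\max(|x|,g)\big)$ we get

$$X_{G_0}=(Fc+iH)\rho^{-1}.$$

### Step 2. The comparison operator

Let $\varepsilon=(1-\theta)/3$. By approximating $c^{1/2}\in\mathcal A$, choose $b=b^*\in\mathscr A$ with

$$\|b^2-c\|\le\varepsilon g,$$

and put $S=bFb+iH$. By Lemma 1(b),

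$$S\rho^{-1}\equiv X_{G_0}+F(b^2-c)\rho^{-1}.$$

The first term is unitary modulo $\mathcal K$, and the second has norm at most $\varepsilon<1$. By (R) and Step 1, $S$ is Fredholm and

$$\operatorname{ind}S=\operatorname{ind}X_{G_0}=\langle[U],[D]\rangle. \tag{3}$$

### Step 3. The Gårding inequality

Let $T=\kappa D+iH$ and $\psi\in\mathcal D$. We pair $T\psi$ with each summand of $S\psi$.

By (H3) and the inequalities $c^2\le gc\le gb^2+\varepsilon g^2$,

$$\begin{aligned}
\operatorname{Re}\langle iH\psi,T\psi\rangle&\ge\|H\psi\|^2-\theta\|\rho\psi\|^2
=3\varepsilon\|\rho\psi\|^2-\|c\psi\|^2\\
&\ge2\varepsilon\|\rho\psi\|^2-g\|b\psi\|^2 .
\end{aligned}\tag{4}$$

Next, $bT\psi=\kappa Db\psi+(ibH-\kappa[D,b])\psi$. The last term has norm at most $C\|\rho\psi\|$, where $C=\|b\|+\kappa\|[D,b]\|/g$. Since $FD=|D|$,

$$\begin{aligned}
\operatorname{Re}\langle bFb\psi,T\psi\rangle&\ge\kappa\langle b\psi,|D|b\psi\rangle-C\|b\psi\|\|\rho\psi\|\\
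&\ge\kappa\langle b\psi,|D|b\psi\rangle-\frac{C^2}{4\varepsilon}\|b\psi\|^2-\varepsilon\|\rho\psi\|^2 .
\end{aligned}\tag{5}$$

Put $m=g+C^2/(4\varepsilon)$ and $K=b\,(m-\kappa|D|)_+\,b$. By Lemma 1(a), $K$ is compact. Adding (4) and (5) gives

$$\operatorname{Re}\langle S\psi,T\psi\rangle+\langle\psi,K\psi\rangle\ \ge\ \varepsilon\|\rho\psi\|^2 . \tag{6}$$

Both $\|\psi\|$ and $\|S\psi\|$ are bounded by constant multiples of $\|\rho\psi\|$, so (6) implies (2).

Replacing $H$ by $-H$ preserves (H3), $\rho$ and $c$. With the same $b$, it turns $S,T$ into $S^*,T^*$. So (2) also holds for the adjoints. By Lemma 2, $T$ is Fredholm and $\operatorname{ind}T=\operatorname{ind}S$. Together with (3), this proves Theorem A. ∎

## 4. The range of $\kappa$ is optimal

Take $\mathcal H=L^2(\mathbb R,\mathbb C^2)$, $\mathcal N=B(\mathcal H)$ and $\mathscr A=C_c^\infty(\mathbb R,M_2(\mathbb C))$, with

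$$D=-i\frac d{dx}+\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

Here $g=1$ and $\|[D,H]\|=2$, so Theorem A applies for $\kappa<1$. After Fourier transformation, $\kappa D+iH$ is multiplication by

$$\begin{pmatrix}\kappa k+i&\kappa\\ \kappa&\kappa k-i\end{pmatrix},\qquad k\in\mathbb R .$$

The determinant $\kappa^2k^2+1-\kappa^2$ has a real zero whenever $\kappa\ge1$. In that case, for every $\delta>0$, the projection $1_{[0,\delta]}(|\kappa D+iH|)$ is a nonzero multiplication operator and so has infinite rank. Thus $\kappa D+iH$ is not Fredholm for any $\kappa\ge1$.

## 5. Unbounded potentials

Let $H$ be self-adjoint and affiliated with $\mathcal N$. We assume the following conditions, which hold for the unbounded Callias potentials of [SS, §6].

1. $h=H(1+H^2)^{-1/2}$ belongs to $\mathcal M$.
2. $H^2+V\ge g^2$ for some $V=V^*\in\mathcal A$ and $g>0$.
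3. There is a core $\mathcal E$ of $D$ such that, for every real $\mu\ne0$, we have $(H-i\mu)^{-1}\mathcal E\subset\operatorname{Dom}D$ and $D(H-i\mu)^{-1}\mathcal E\subset\operatorname{Dom}H$, and $[D,H](H-i\mu)^{-1}$ is bounded on $\mathcal E$.

Let $B$ be the bounded extension of $[D,H](H+i)^{-1}$.

**Theorem B.** *If $\kappa>0$ and $\kappa\|B\|<2g^2/\sqrt{1+g^2}$, then $\kappa D+iH$ is Fredholm on $\mathcal D=\operatorname{Dom}D\cap\operatorname{Dom}H$, and (1) holds.*

The range in [SS] is $\kappa\|B\|\le g^2/\sqrt{1+g^2}$. The example of Section 4 has $\|B\|=\sqrt2$, so the constant $2$ is again optimal. If $(H+i)^{-1}\in\mathcal A$, then $V=(g^2-H^2)_+$ works for every $g$, and all $\kappa>0$ are allowed.

*Proof.* By Section 3, it suffices to check (H1)–(H3).

*(H1).* Let $\Lambda=(1+H^2)^{-1/2}=(1-h^2)^{1/2}\in\mathcal M$. Condition 2 gives $h^2+\Lambda V\Lambda\ge g^2(1-h^2)$. Hence $h^2\ge g^2/(1+g^2)$ in $\mathcal M/\mathcal A$. If $f$ is as in (H1), then $f(H)$ is a continuous function of $h$ that vanishes on the spectrum of $h$ in $\mathcal M/\mathcal A$. So $f(H)\in\mathcal A$.

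*(H2).* This is the self-adjointness theorem of Kaad and Lesch [KL1, Theorem 7.10], which [SS] also use to define the operator. It states that under condition 3,

$$\begin{pmatrix}0&\kappa D-iH\\ \kappa D+iH&0\end{pmatrix}$$

is self-adjoint on $\mathcal D\oplus\mathcal D$.

*(H3).* Put $r_\mu=(H-i\mu)^{-1}$. On $\mathcal E$ we have $[D,r_\mu]=-r_\mu[D,H]r_\mu$, which is bounded. Since $\mathcal E$ is a core, $r_\mu$ preserves $\operatorname{Dom}D$, and $[D,r_{-1}]=-r_{-1}B$ on $\operatorname{Dom}D$. It follows that $[D,H]=B(H+i)$ on $\mathcal D_0=r_{-1}\operatorname{Dom}D$. Hence, for $\psi\in\mathcal D_0$,

$$2\operatorname{Re}\langle iH\psi,D\psi\rangle=\langle\psi,iB(H+i)\psi\rangle. \tag{7}$$

Now let $\psi\in\mathcal D$ and $I_n=in(H+in)^{-1}$. The resolvent identity gives $I_n\psi\in\mathcal D_0$. Also $I_n\to1$ strongly, and

$$[D,I_n]\psi=-I_nB(H+in)^{-1}(H+i)\psi\longrightarrow0 .$$

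So $I_n\psi\to\psi$ in the graph norms of both $D$ and $H$, and (7) holds on $\mathcal D$.

Finally, $\|\psi\|\le g^{-1}\|\rho\psi\|$ and $\|(H+i)\psi\|\le g^{-1}\sqrt{1+g^2}\,\|\rho\psi\|$. Thus (H3) holds with $\theta=\kappa\|B\|\sqrt{1+g^2}/(2g^2)$. ∎

## 6. Even spectral triples

Suppose a self-adjoint unitary $\gamma\in\mathcal N$ commutes with $\mathcal A$ and anticommutes with $D$. Let $\mathcal H_\pm$ be its eigenspaces, and let $D_0$ be the part of $D$ from $\mathcal H_+$ to $\mathcal H_-$. Let $Z=Z_+\oplus Z_-$ be closed, densely defined and affiliated with $\mathcal N$. The even Callias operator of [SS] is

$$D^e=\begin{pmatrix}Z_+&\kappa D_0^*\\ \kappa D_0&-Z_-^*\end{pmatrix}\quad\text{on }\mathcal H_+\oplus\mathcal H_- .$$

On $\mathcal H^2$, where $D$ and $\gamma$ act diagonally, put

$$H=\begin{pmatrix}0&Z^*\\Z&0\end{pmatrix},\qquad e=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad J=1-2e .$$

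Assume that $H$ and $\kappa$ satisfy the hypotheses of Theorem A or B for the algebra $M_2(\mathscr A)$. Let $w$ and $U$ be as in Step 1. Since $G$ is odd, $w^*J=Jw$, so

$$p:=w^*ew=\tfrac12(1+JU)\in(1-e)+M_2(\mathcal A).$$

This is the projection used in [SS, §5].

We recall the definition of the even pairing. It uses a self-adjoint unitary $\Phi\in\mathcal N$ that anticommutes with $\gamma$ and satisfies $(\Phi-\operatorname{sgn}D)\mathcal A\subset\mathcal K$, where $\operatorname{sgn}0=0$. If $D$ is invertible, take $\Phi=\operatorname{sgn}D$. Otherwise, as usual, first replace $(D,\gamma,a,Z)$ by $(D\oplus-D,\ \gamma\oplus-\gamma,\ a\oplus0,\ Z\oplus g)$ and take

$$\Phi=\begin{pmatrix}D&\mu\\ \mu&-D\end{pmatrix}(D^2+\mu^2)^{-1/2},\qquad\mu>0 .$$

This $\Phi$ qualifies by Lemma 1(a). The replacement preserves (H1)–(H3) and adds to $D^e$ only the invertible summand $-\kappa D-g\gamma$. So we may assume that $\Phi$ exists. The pairing is

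$$\langle[p]-[1-e],[D]\rangle=\operatorname{ind}\big(p\Phi p:\ p\mathcal H_-^2\to p\mathcal H_+^2\big),$$

that is, the trace of the kernel minus the trace of the cokernel of this map.

**Theorem C.** *Under these assumptions, $D^e$ is Fredholm and $\operatorname{ind}D^e=\langle[p]-[1-e],[D]\rangle$.*

*Proof.* We follow Section 3 and keep track of the grading $\Gamma=\gamma J$. Choose $b$ commuting with $J$, which is possible because $c$ commutes with $J$. Use $F=\operatorname{sgn}D$ in place of $2P-1$. This changes $X_G$ and $S$ only by compact operators. It does not affect Step 3, which used only $F=F^*$, $\|F\|\le1$ and $FD=|D|$.

Now $T$, $S$ and $X_G$ anticommute with $\Gamma$, while $\rho$ and $K$ commute with it. Let a superscript $+$ denote the part of an operator from

$$\{\Gamma=1\}=\mathcal H_+\oplus\mathcal H_-\qquad\text{to}\qquad\{\Gamma=-1\}=\mathcal H_-\oplus\mathcal H_+ .$$

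We identify both spaces with $\mathcal H$.

The block $X_G^+$ is unitary modulo $\mathcal K$ and norm continuous along segments of switch functions. So Step 2 gives $\operatorname{ind}S^+=\operatorname{ind}X_G^+$. Restrict (6) to $\{\Gamma=1\}$, and its adjoint version to $\{\Gamma=-1\}$. Lemma 2 then shows that $T^+$ is Fredholm with $\operatorname{ind}T^+=\operatorname{ind}S^+$. Moreover,

$$T^+=\begin{pmatrix}iZ_+&\kappa D_0^*\\ \kappa D_0&iZ_-^*\end{pmatrix},\qquad D^e=\begin{pmatrix}-i&0\\0&1\end{pmatrix}T^+\begin{pmatrix}1&0\\0&i\end{pmatrix}.$$

Hence $D^e$ is Fredholm and $\operatorname{ind}D^e=\operatorname{ind}X_G^+$.

It remains to factor $X_G$. Write $w=u+iv$, with $u=\cos(\frac\pi2G(H))\in M_2(\mathcal A)$ and $v=\sin(\frac\pi2G(H))$. Then $ue=eu$, $ve=(1-e)v$, and $X_G\equiv u\Phi+iv$. For the self-adjoint unitary $\Theta=(1-e)\Phi+e$,

$$(u\Phi+iv)\Theta=(1-e)w+ew\Phi=w(1-p+p\Phi).$$

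Since $[\Phi,p]$ is compact,

$$X_G\equiv w\,(1-p+p\Phi p)\,\Theta .$$

The three factors act as follows:

$$\{\Gamma=1\}\xrightarrow{\ \Theta\ }(1-p)\mathcal H_-^2\oplus p\mathcal H_-^2\xrightarrow{\ 1\oplus p\Phi p\ }(1-p)\mathcal H_-^2\oplus p\mathcal H_+^2\xrightarrow{\ w\ }\{\Gamma=-1\}.$$

The outer maps are bijections implemented by unitaries of $M_2(\mathcal N)$, so they preserve the traces of kernels and cokernels. Thus $\operatorname{ind}X_G^+$ is the index of $p\Phi p:p\mathcal H_-^2\to p\mathcal H_+^2$. ∎
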